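\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Golod Property of Rational Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We investigate which rational powers of monomial ideals are Golod. De Stefani asked whether the power with exponent $3/2$ always is. Our main result is that, over any field, the answer is yes in at most nine variables and no in ten or more. We then show that Golodness can fail at every rational exponent strictly between $1$ and $2$. In a fixed number $n$ of variables it holds beyond a threshold smaller than $2$, and we bound this threshold on both sides using Sylvester's sequence: its distance from $2$ is doubly exponentially small in $n$. We also determine the greatest length of a non-zero product in the Koszul homology of a rational power, and the exact thresholds for squarefree ideals and for quadratic ideals.
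\end{abstract}

\section{Introduction}

Fix a field $k$, and let $I$ be a proper monomial ideal of $S=k[x_1,\dots,x_n]$. For a positive rational number $\rho=p/q$, the rational power of $I$ with exponent $\rho$ is
\[
I_\rho=\{f\in S: f^q\in\overline{I^p}\},
\]
where the bar denotes integral closure. This paper addresses three questions about these ideals.

\begin{enumerate}
\item Is $I_{3/2}$ always Golod?
\item In a fixed number of variables, beyond which exponent $\rho$ is every $I_\rho$ Golod?
\item How many factors can a non-zero product in the Koszul homology of $S/I_\rho$ have?
\end{enumerate}

Question 1 was posed by De Stefani \cite[Question 3.12]{DS}, both for homogeneous ideals and for monomial ideals. In characteristic zero, Herzog and Huneke \cite{HH} had shown that $I_\rho$ is strongly Golod, and hence Golod, for integers $\rho\geq 2$. De Stefani extended this to rational $\rho\geq2$, and showed that the strongly Golod property can fail at every exponent in $[1,2)$ \cite[Proposition 3.7 and Example 3.8]{DS}. At $\rho=1$ Golodness itself fails, since a complete intersection can be integrally closed, but at $\rho=3/2$ his examples are Golod. We answer both forms of his question in the negative, and we find the exact number of variables that a monomial counterexample needs.

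\begin{theorem}
\label{main}
If $n\leq 9$, then $I_\rho$ is Golod for every monomial ideal $I$ and every rational $\rho\geq 3/2$. If $n\geq10$, then there is an ideal $I$ generated by quadratic monomials such that $I_\rho$ is not Golod for any rational $\rho$ with $1<\rho\leq 3/2$.
\end{theorem}

The counterexample is the edge ideal of two disjoint paths with a loop at each end.

\begin{example}
\label{ten}
In $k[x_1,\dots,x_5,y_1,\dots,y_5]$, let
\[
I=(x_1^2,\,x_1x_2,\,x_2x_3,\,x_3x_4,\,x_4x_5,\,x_5^2)+(y_1^2,\,y_1y_2,\,y_2y_3,\,y_3y_4,\,y_4y_5,\,y_5^2).
\]
Write $e_i$ and $f_i$ for the Koszul variables with boundaries $x_i$ and $y_i$. The elements
\[
x_2x_5\,e_1\wedge e_3\wedge e_4+x_4x_5\,e_1\wedge e_2\wedge e_3
\qquad\text{and}\qquad
y_2y_5\,f_1\wedge f_3\wedge f_4+y_4y_5\,f_1\wedge f_2\wedge f_3
\]
are cycles in the Koszul complex of $S/I_{3/2}$, and their product is not a boundary.
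\end{example}

The answer to Question 2 involves Sylvester's sequence $s_1,s_2,\ldots=2,3,7,43,\dots$. It is defined by $s_{r+1}=t_r+1$, where $t_r=s_1\cdots s_r$ and $t_0=1$, and it satisfies
\[
\frac1{s_1}+\dots+\frac1{s_r}=1-\frac1{t_r}.
\]
For $n\geq 10$, let $\rho_n$ be the supremum of the rational numbers $\rho>1$ such that $I_\rho$ fails to be Golod for some monomial ideal $I\subset k[x_1,\dots,x_n]$.

\begin{theorem}
\label{threshold}
For all $n\geq10$,
\[
2-\frac1{t_{\lfloor n/10\rfloor}}\ \leq\ \rho_n\ \leq\ 2-\frac1{t_{\lfloor n/2\rfloor-1}}.
\]
In particular, $\log_2\log_2\frac1{2-\rho_n}$ lies between $\lfloor n/10\rfloor-1$ and $\lfloor n/2\rfloor-1$.
\end{theorem}

Thus De Stefani's bound $\rho\geq 2$ for Golodness can be lowered in every fixed number of variables, but it is the best bound that is independent of $n$.

\begin{example}
Our construction gives a non-Golod ideal $I_{11/6}$ in $20$ variables and a non-Golod ideal $I_{83/42}$ in $30$ variables. In $10$ variables, every $I_\rho$ with $\rho>2-\frac1{1806}$ is Golod.
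\end{example}

Over a Golod ring, any two Koszul homology classes of positive degree multiply to zero. Question 3 therefore asks how far from Golod a rational power can be, and it has an exact answer.

\begin{theorem}
\label{products}
Let $\rho>1$ be rational and let $r\geq2$. There is a monomial ideal $I$, in some number of variables, such that the Koszul homology of $S/I_\rho$ contains a non-zero product of $r$ classes of positive degree if and only if $\rho<\frac r{r-1}$.
\end{theorem}

The case $r=2$ gives non-Golod rational powers for every $1<\rho<2$. Restricting the generators of $I$ lowers the threshold, whatever the number of variables.

\begin{theorem}
\label{special}
If $I$ is a squarefree monomial ideal, then $I_\rho$ is Golod for all rational $\rho>1$. If $I$ is generated by quadratic monomials, then $I_\rho$ is Golod for all rational $\rho>3/2$.
\end{theorem}

Neither inequality can be relaxed, as $(x_1x_2,x_3x_4)$ and Example \ref{ten} show.

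Several other results on Golod monomial ideals are close to ours. Dao and De Stefani \cite{DD} characterized these ideals in three variables, and Zoromski \cite{Zor} did so in four. Katth\"an \cite{Kat} showed that in five variables the vanishing of products no longer implies Golodness, so our positive results have to control the higher Massey products as well. Herzog and Ahangari Maleki \cite{HM} gave a characteristic-free form of the method of \cite{HH}. More recently, Briggs, Chau and De Stefani \cite{BCD} proved that lcm-strongly Golod ideals are Golod, and Limbu and Vraciu \cite{LV} studied the threshold in $j$ for the Golodness of $(x_1,\dots,x_n)^jI$. To our knowledge, the theorems above give the first non-Golod rational powers of monomial ideals with exponent at least $3/2$.

All of our proofs measure how deep in the filtration by rational powers a Koszul cycle can be chosen. Section \ref{section prelim} sets this up, and Section \ref{section products} constructs the examples. Section \ref{section criterion} gives a criterion for Golodness, which we apply in Sections \ref{section three halves} and \ref{section threshold} to prove Theorems \ref{main} and \ref{threshold}.

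\section{Preliminaries}
\label{section prelim}

Here we describe rational powers by a linear program and use it to filter the Koszul complex. One ideal in five variables will serve as a running example, and later as the building block of all our constructions. We write $\mf m=(x_1,\dots,x_n)$ and $[n]=\{1,\dots,n\}$, and $x_W=\prod_{i\in W}x_i$ for $W\subset[n]$. The support of a vector $\mathbf a\in\Z_{\geq0}^n$, or of the monomial $x^{\mathbf a}$, is $\supp(\mathbf a)=\{i:a_i>0\}$.

\subsection{Rational Powers and Packings}

Let $x^{\mathbf g_1},\dots,x^{\mathbf g_N}$ be the minimal generators of $I$. A {\bf packing} of a monomial $u=x^{\mathbf a}$ is a tuple of real numbers $\lambda_j\geq0$ with $\sum_j\lambda_j\mathbf g_j\leq\mathbf a$ coordinatewise. Its {\bf mass} is $\sum_j\lambda_j$, and it {\bf uses} the generators with $\lambda_j>0$. These generators are all supported in $\supp(u)$. The {\bf order} $\nu(u)$ is the largest mass of a packing of $u$.

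The ideal $I_\rho$ is spanned by the monomials whose exponents lie in $\rho$ times the Newton polyhedron of $I$; see \cite[Section 10.5]{HS} and \cite[Section 3]{DDL}. Equivalently,
\[
I_\rho=(u:\nu(u)\geq\rho).
\]
Since $\nu(u)\leq\deg u$, we have $I_\rho\subset\mf m^2$ whenever $\rho>1$.

\begin{lemma}
\label{order}
Let $u=x^{\mathbf a}$ and $v$ be monomials.
\begin{enumerate}
\item[(a)] $\nu(uv)\geq\nu(u)+\nu(v)$.
\item[(b)] $\nu(x_iu)\leq\nu(u)+1$ for every $i$.
\item[(c)] Let $\mathbf w\in\mathbb R_{\geq0}^n$ satisfy $\mathbf w\cdot\mathbf g_j\geq1$ for every generator supported in $\supp(u)$. Then $\nu(u)\leq\mathbf w\cdot\mathbf a$. A packing of mass $\mathbf w\cdot\mathbf a$ uses only generators with $\mathbf w\cdot\mathbf g_j=1$, and $\sum_j\lambda_j\mathbf g_j$ agrees with $\mathbf a$ in every coordinate where $\mathbf w$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
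For (a), add a packing of $u$ to a packing of $v$. For (b), take a packing of $x_iu$, let $M$ be the mass it puts on generators divisible by $x_i$, and remove mass $\min(M,1)$ from those generators. The $i$th coordinate of $\sum_j\lambda_j\mathbf g_j$ either drops by at least $1$ or becomes $0$, so a packing of $u$ remains. Part (c) follows from $\sum_j\lambda_j\leq\sum_j\lambda_j\,\mathbf w\cdot\mathbf g_j\leq\mathbf w\cdot\mathbf a$.
\end{proof}

\begin{example}
\label{block}
For an integer $\alpha\geq2$, let
\[
P(\alpha)=(x_1^\alpha,\,x_1x_2,\,x_2x_3,\,x_3x_4,\,x_4x_5,\,x_5^\alpha)\subset k[x_1,\dots,x_5].
\]
Here $\nu(x_1)=\nu(x_5)=1/\alpha$. Each of the monomials
\[
(x_1x_2)x_5,\qquad(x_2x_3)x_5,\qquad(x_3x_4)x_5,\qquad x_1(x_4x_5)
\]
is a generator times $x_1$ or $x_5$, so it has order at least $1+1/\alpha$. On the other hand, each of
\[
x_1x_3,\qquad x_3x_5,\qquad x_2x_5,\qquad x_2x_4,\qquad x_1x_4
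\]
has order at most $1/\alpha$. Indeed, its support contains no edge of the path, and at most one of the two ends.
\end{example}

\subsection{Orders in Koszul Homology}

Let $K$ be the Koszul complex of $S$ on $x_1,\dots,x_n$. It is the exterior algebra on $e_1,\dots,e_n$ with $\partial e_i=x_i$. We write $e_\sigma$ for the wedge product of the $e_i$ with $i\in\sigma$, in increasing order. Giving $e_i$ the multidegree of $x_i$ splits $K$ into subcomplexes $K_{\mathbf a}$, and $K_W$ denotes the one in the multidegree of $x_W$.

If $i\in\supp(\mathbf a)$, define $\eta_i:K_{\mathbf a}\to K_{\mathbf a}$ on terms by
\[
\eta_i(ue_\sigma)=\frac u{x_i}\,e_i\wedge e_\sigma\ \text{ if }i\notin\sigma,\qquad\eta_i(ue_\sigma)=0\ \text{ if }i\in\sigma.
\]
Then $\partial\eta_i+\eta_i\partial$ is the identity. In particular, $K_{\mathbf a}$ is exact for $\mathbf a\neq0$.

The order $\nu(c)$ of a chain $c\in K$ is the least order of a monomial that appears in a coefficient of $c$, with $\nu(0)=\infty$. We have $\nu(c+c')\geq\min(\nu(c),\nu(c'))$, and $\nu(c\wedge c')\geq\nu(c)+\nu(c')$ by Lemma \ref{order}(a).

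Now let $\rho>1$ and $R=S/I_\rho$, with Koszul complex $K^R=K/I_\rho K$. The image $\bar c$ of a chain $c$ is zero exactly when $\nu(c)\geq\rho$, and it is a cycle exactly when $\nu(\partial c)\geq\rho$. In the latter case we call $c$ a {\bf lift} of the class $[\bar c]\in H_*(K^R)$. Adding a boundary of $K$ to a lift gives another lift of the same class. Lifts of a multigraded class are always taken in the multidegree and homological degree of that class.

The next lemma is the multigraded form of a familiar fact: Koszul cycles can be chosen with coefficients among the derivatives of the ideal \cite{HH,HM}.

\begin{lemma}
\label{lift}
Let $h\in H_{\geq1}(K^R)$ have multidegree $\mathbf a$, and let $i\in\supp(\mathbf a)$. Then $h$ has a lift that is a linear combination of terms $ue_\sigma$ with $i\in\sigma$ and $\nu(x_iu)\geq\rho$. Consequently, every class in $H_{\geq1}(K^R)$ has a lift of order at least $\rho-1$.
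\end{lemma}

\begin{proof}
If $c$ is a lift of $h$, then so is $\eta_i\partial c=c-\partial\eta_ic$. It has the stated form because $\nu(\partial c)\geq\rho$. Its order is at least $\rho-1$ by Lemma \ref{order}(b), and every class is a sum of multigraded classes.
\end{proof}

\begin{example}
\label{chain}
Take $I=P(\alpha)$ and set
\[
\gamma=x_2x_5\,e_{134}+x_4x_5\,e_{123}.
\]
The two multiples of $e_{13}$ in its boundary cancel, leaving
\[
\partial\gamma=x_1x_2x_5\,e_{34}-x_2x_3x_5\,e_{14}+x_1x_4x_5\,e_{23}+x_3x_4x_5\,e_{12}.
\]
By Example \ref{block},
\begin{equation}
\label{gamma order}
\nu(\gamma)\geq\frac1\alpha\qquad\text{and}\qquad\nu(\partial\gamma)\geq1+\frac1\alpha.
\end{equation}
So $\bar\gamma$ is a cycle when $\rho=1+1/\alpha$. Lemma \ref{pentagon} below implies that its class has no lift of order greater than $\rho-1$.
\end{example}

\subsection{Golod Rings}

Let $J\subset\mf m^2$ be a monomial ideal and $R=S/J$. The ring $R$, or the ideal $J$, is {\bf Golod} if
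\[
\sum_{j\geq0}\dim_k\operatorname{Tor}^R_j(k,k)\,t^j=\frac{(1+t)^n}{1-\sum_{j\geq1}\dim_kH_j(K^R)\,t^{j+1}}.
\]
We need three standard facts, all found in \cite[Section 5.2]{Avr}. First, if $R$ is Golod, then the product on $H_{\geq1}(K^R)$ is zero. Second, the quotient of a Golod ring by a regular sequence of linear forms is Golod. Third, $R$ is Golod if $K^R$ has a {\bf trivial Massey operation}. This is a function $\mu$ from the non-empty tuples of elements of a basis of $H_{\geq1}(K^R)$ to $\mf mK^R$, such that $\mu(h)$ is a cycle representing $h$ and
\begin{equation}
\label{massey}
\partial\mu(h_1,\dots,h_r)=\sum_{j=1}^{r-1}(-1)^{|\mu(h_1,\dots,h_j)|+1}\,\mu(h_1,\dots,h_j)\wedge\mu(h_{j+1},\dots,h_r)
\end{equation}
for $r\geq2$, where $|\cdot|$ is homological degree. If \eqref{massey} holds for all shorter tuples, then its right-hand side is automatically a cycle.

\section{Non-Vanishing Products}
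\label{section products}

Our examples are sums of copies of the ideals $P(\alpha)$ in disjoint variables. In this section we find non-zero products in their Koszul homology and deduce Theorem \ref{products}.

\subsection{Sums of Paths}

To show that a cycle is not a boundary, we exhibit a linear dependence among the rows of the Koszul differential. Zoromski \cite{Zor} uses minimal dependences of this kind to decide when a monomial cycle is a boundary, and observes that in homological degree $n-2$ they correspond to cycles in the complete graph. The one we need corresponds to the pentagon with edges $13,35,25,24,14$.

\begin{lemma}
\label{pentagon}
Let $n=5$, and let $\varphi:K\to k$ send a chain to the sum of the scalar coefficients of the five terms
\[
x_1x_3\,e_{245},\qquad x_3x_5\,e_{124},\qquad x_2x_5\,e_{134},\qquad x_2x_4\,e_{135},\qquad x_1x_4\,e_{235}.
\]
Then $\varphi\circ\partial=0$ and $\varphi(\gamma)=1$.
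\end{lemma}

\begin{proof}
The second claim is clear. For the first, we only need to consider chains of multidegree $(1,1,1,1,1)$ and homological degree $4$. The boundaries of the five basis elements are
\begin{align*}
\partial(x_1e_{2345})&=x_1x_2\,e_{345}-x_1x_3\,e_{245}+x_1x_4\,e_{235}-x_1x_5\,e_{234},\\
\partial(x_2e_{1345})&=x_1x_2\,e_{345}-x_2x_3\,e_{145}+x_2x_4\,e_{135}-x_2x_5\,e_{134},\\
\partial(x_3e_{1245})&=x_1x_3\,e_{245}-x_2x_3\,e_{145}+x_3x_4\,e_{125}-x_3x_5\,e_{124},\\
\partial(x_4e_{1235})&=x_1x_4\,e_{235}-x_2x_4\,e_{135}+x_3x_4\,e_{125}-x_4x_5\,e_{123},\\
\partial(x_5e_{1234})&=x_1x_5\,e_{234}-x_2x_5\,e_{134}+x_3x_5\,e_{124}-x_4x_5\,e_{123}.
\end{align*}
Each line contains exactly two of the five listed terms, and they have opposite signs.
\end{proof}

For integers $\alpha_1,\dots,\alpha_m\geq2$ and $n\geq5m$, choose $m$ disjoint blocks of five variables. Let $P(\alpha_1,\dots,\alpha_m)\subset S$ be the ideal generated by a copy of $P(\alpha_j)$ in the $j$th block, for each $j$. Example \ref{ten} is $P(2,2)$.

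\begin{proposition}
\label{construction}
Let $I=P(\alpha_1,\dots,\alpha_m)$, let $\rho>1$ be rational, and let $R=S/I_\rho$. Suppose that $[m]$ has a partition into sets $B_1,\dots,B_r$ such that
\[
\sum_{j\in B_\ell}\frac1{\alpha_j}\geq\rho-1\quad\text{for every }\ell,\qquad\text{and}\qquad\sum_{j=1}^m\frac1{\alpha_j}<\rho.
\]
Then $H_{\geq1}(K^R)$ contains $r$ classes with non-zero product.
\end{proposition}

\begin{proof}
Let $\gamma_j$ be the copy of $\gamma$ in the $j$th block, and let $c_\ell$ be the wedge product of the $\gamma_j$ with $j\in B_\ell$. By the Leibniz rule, $\partial c_\ell$ is a signed sum of products in which one factor $\gamma_j$ is replaced by $\partial\gamma_j$. So \eqref{gamma order} gives
\[
\nu(\partial c_\ell)\geq1+\sum_{j\in B_\ell}\frac1{\alpha_j}\geq\rho,
\]
and each $\bar c_\ell$ is a cycle of positive degree. The product of these cycles is the image of $\pm\gamma_1\wedge\dots\wedge\gamma_m$.

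Let $W$ be the union of the blocks $W_1,\dots,W_m$. Multiplication identifies the complex $K_W$ with $K_{W_1}\otimes_k\dots\otimes_kK_{W_m}$. Define $\Phi:K_W\to k$ by
\[
\Phi(b_1\wedge\dots\wedge b_m)=\varphi(b_1)\cdots\varphi(b_m)\qquad\text{for }b_j\in K_{W_j}.
\]
By Lemma \ref{pentagon}, $\Phi\circ\partial=0$ and $\Phi(\gamma_1\wedge\dots\wedge\gamma_m)=1$.

Suppose that $\Phi(ue_\sigma)\neq0$. Then $u=u_1\cdots u_m$, where $u_j$ is one of the five quadrics of Lemma \ref{pentagon} in the $j$th block. Every generator of $I$ lies in a single block, so a packing of $u$ splits into packings of the $u_j$. Example \ref{block} now gives $\nu(u)\leq\sum_j1/\alpha_j<\rho$. Thus $\Phi$ vanishes on $(I_\rho K)_W$ and induces a functional on $K^R_W$. This functional vanishes on boundaries but not on $\bar c_1\wedge\dots\wedge\bar c_r$, so the product is non-zero in homology.
\end{proof}

\subsection{Proof of Theorem \ref{products}}

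Lemma \ref{lift} limits the length of a product, and Proposition \ref{construction} attains that limit. The theorem can be put in the following form.

\begin{theorem*}
Let $\rho>1$ be rational and let $r\geq2$. Then $H_{\geq1}(K^{S/I_\rho})^r\neq0$ for some $n$ and some monomial ideal $I\subset S$ if and only if $r(\rho-1)<\rho$.
\end{theorem*}

\begin{proof}
By Lemma \ref{lift}, a product of $r$ classes has a lift of order at least $r(\rho-1)$. If $r(\rho-1)\geq\rho$, this lift is zero in $K^{S/I_\rho}$.

Conversely, suppose that $r(\rho-1)<\rho$, and write $\rho-1=p/q$ with positive integers $p,q$. Since $\rho<2$, we have $q\geq2$. Apply Proposition \ref{construction} with $m=rp$, with every $\alpha_j$ equal to $q$, and with $r$ sets $B_\ell$ of size $p$.
\end{proof}

\section{A Criterion for Golodness}
\label{section criterion}

We now turn to positive results. The goal of this section is to show that $I_\rho$ is Golod as soon as the classes involving at most half of the variables have lifts of order at least $1$.

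\subsection{Classes with Disjoint Supports}

By the support of a multigraded class we mean the support of its multidegree. It is known that a non-trivial Massey product over a monomial ring requires classes with disjoint supports; see \cite{Kat} and \cite[Section 5.2]{Zor}. We need a version of this at the level of chains. A closely related argument underlies the theorem on lcm-strongly Golod ideals in \cite{BCD}.

\begin{lemma}
\label{disjoint}
Let $J\subset\mf m^2$ be a monomial ideal and $R=S/J$. Suppose that a multigraded basis of $H_{\geq1}(K^R)$ is represented by multigraded cycles $z_h$, and that $z_h\wedge z_{h'}=0$ in $K^R$ whenever $h$ and $h'$ have disjoint supports. Then $R$ is Golod.
\end{lemma}

\begin{proof}
Choose $d\geq1$ at least as large as every exponent in the generators of $J$ and every coordinate of the multidegrees of the basis. The polarization of a monomial $u=x^{\mathbf b}$ with all $b_i\leq d$ is $\widetilde u=\prod_i\prod_{j\leq b_i}x_{i,j}$. Let $\widetilde R=k[x_{i,j}:i\leq n,\ j\leq d]/\widetilde J$, where $\widetilde J$ is generated by the polarizations of the generators of $J$. Then $\widetilde u\in\widetilde J$ if and only if $u\in J$. The differences $x_{i,j}-x_{i,1}$ with $j\geq2$ form a regular sequence on $\widetilde R$ with quotient $R$. Hence it is enough to show that $\widetilde R$ is Golod. For the same reason, the map $\pi:K^{\widetilde R}\to K^R$ that forgets second indices is a quasi-isomorphism.

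In each multidegree $\mathbf a$ with all $a_i\leq d$, define $\iota:K^R_{\mathbf a}\to K^{\widetilde R}$ by
\[
\iota(ue_\sigma)=\widetilde u\bigwedge_{i\in\sigma}e_{i,a_i}.
\]
For $i\in\sigma$, the exponent of $x_i$ in $u$ is $a_i-1$, so $x_{i,a_i}\widetilde u$ is the polarization of $x_iu$. Therefore $\iota$ commutes with $\partial$. Since $\pi\iota$ is the identity, the cycles $\widetilde z_h=\iota(z_h)$ represent a basis of $H_{\geq1}(K^{\widetilde R})$. If $h$ and $h'$ have disjoint supports, then $\widetilde z_h\wedge\widetilde z_{h'}=\iota(z_h\wedge z_{h'})=0$. If both supports contain $i$, then the multidegrees of $\widetilde z_h$ and $\widetilde z_{h'}$ both involve $x_{i,1}$.

We construct a trivial Massey operation on $K^{\widetilde R}$ by induction on $r$, so that the multidegree of $\mu(h_1,\dots,h_r)$ is the sum of those of the $\widetilde z_{h_j}$. Put $\mu(h)=\widetilde z_h$, and let $r\geq2$. If the supports of $h_1,\dots,h_r$ are pairwise disjoint, put $\mu(h_1,\dots,h_r)=0$. Then \eqref{massey} holds, by the previous paragraph if $r=2$, and because every summand has a zero factor if $r\geq3$. Otherwise, the right-hand side of \eqref{massey} is a cycle whose multidegree is not squarefree. As $\widetilde J$ is squarefree, $K^{\widetilde R}$ is exact in such multidegrees, so we can solve \eqref{massey} for $\mu(h_1,\dots,h_r)$.

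Finally, no value of $\mu$ has a non-zero constant coefficient. For the cycles $\widetilde z_h$ this holds because $\widetilde J$ is generated in degree at least two, and for the other non-zero values it holds because their multidegrees are not squarefree.
\end{proof}

\begin{proposition}
\label{criterion}
Let $\rho>1$ be rational and $R=S/I_\rho$. Suppose that every multigraded class in $H_{\geq1}(K^R)$ whose support has at most $n/2$ elements has a lift of order at least $1$. Then $R$ is Golod.
\end{proposition}

\begin{proof}
Choose a multigraded basis. By Lemma \ref{lift}, each basis element $h$ has a lift $c_h$ of order at least $\rho-1$. When the support of $h$ has at most $n/2$ elements, the hypothesis lets us choose $c_h$ of order at least $\max(1,\rho-1)$. Of two disjoint supports, one has at most $n/2$ elements. So if $h$ and $h'$ have disjoint supports, then $\nu(c_h\wedge c_{h'})\geq1+(\rho-1)=\rho$, and $\bar c_h\wedge\bar c_{h'}=0$. Now apply Lemma \ref{disjoint}.
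\end{proof}

{\bf Remark.} Limbu and Vraciu \cite[Section 3]{LV} use a similar halving argument for the ideals $\mf m^jI$, with homological degree in place of the size of the support.

\subsection{Squarefree and Quadratic Ideals}

For these two families, the possible orders below $1$ are easy to list, and the criterion applies at once.

\begin{proof}[Proof of Theorem \ref{special}]
Let $u$ be a monomial with $\nu(u)<1$. No squarefree generator is supported in $\supp(u)$, because it would divide $u$. So if $I$ is squarefree, then $\nu(u)=0$.

If $I$ is quadratic, a packing of $u=x^{\mathbf a}$ can use only squares. Hence $\nu(u)$ is half the sum of the $a_i$ with $x_i^2\in I$, and $\nu(u)<1$ forces $\nu(u)\leq1/2$.

Under either hypothesis of the theorem, a monomial of order at least $\rho-1$ therefore has order at least $1$. The lifts given by Lemma \ref{lift} then satisfy the hypothesis of Proposition \ref{criterion}.
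\end{proof}

\section{The Exponent \texorpdfstring{$3/2$}{3/2}}
\label{section three halves}

Throughout this section, $\rho\geq3/2$ and $R=S/I_\rho$. We show that a multigraded class with no lift of order at least $1$ has a squarefree multidegree involving at least five variables. The class of $\gamma$ over $P(2)$ is thus as small as such a class can be.

\subsection{Reduction to Squarefree Multidegrees}

\begin{proposition}
\label{nonsquarefree}
If $h\in H_{\geq1}(K^R)$ has a multidegree $\mathbf a$ that is not squarefree, then $h$ has a lift of order at least $1$.
\end{proposition}

\begin{proof}
Choose $i$ with $a_i\geq2$, and let $ue_\sigma$ be a term of the lift given by Lemma \ref{lift}. Then $x_i$ divides $u$, and $x_iu$ has a packing $(\lambda_j)$ of mass exactly $3/2$. Let $M$ be the mass it puts on generators divisible by $x_i^2$.

If $M\geq1/2$, remove mass $1/2$ from those generators. This lowers the $i$th coordinate of $\sum_j\lambda_j\mathbf g_j$ by at least $1$. If $M<1/2$, remove those generators entirely, and remove a further mass $1/2-M$ from the others. The remaining mass is $1$ and sits on generators with $x_i$-exponent at most $1$, so the $i$th coordinate is now at most $1\leq a_i-1$. In both cases we are left with a packing of $u$ of mass $1$.
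\end{proof}

\subsection{Supports of Size at Most Four}

\begin{lemma}
\label{four}
Let $1\leq|W|\leq4$, and let $z\in K_W$ satisfy $\partial z=0$ and $\nu(z)\geq3/2$. Then $z=\partial c$ for some $c\in K_W$ with $\nu(c)\geq1$.
\end{lemma}

\begin{proof}
We may assume that $z$ lies in a single homological degree, and we use induction on $|W|$. If $|W|=1$, every coefficient in $K_W$ has order at most $1$, so $z=0$. Let $|W|\geq2$.

Suppose first that $x_i\in I$ for some $i\in W$. Put $W'=W\setminus\{i\}$, and write $z=x_iz_1+e_i\wedge z_2$ with $z_1,z_2\in K_{W'}$. Since $\partial z=0$, we have $z_2=-\partial z_1$. Also $\nu(z_2)\geq3/2$, so by induction $z_2=\partial c'$ for some $c'\in K_{W'}$ with $\nu(c')\geq1$. Then $z_1+c'$ is a cycle of the exact complex $K_{W'}$, say $z_1+c'=\partial b$. This gives
\[
z=\partial(x_ib-e_i\wedge c'),
\]
and the chain in parentheses has order at least $1$.

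From now on, suppose that $x_i\notin I$ for all $i\in W$, and that $z\neq0$. Lemma \ref{order}(c), with all weights equal to $1/2$, gives $\nu(x_T)\leq|T|/2$ for $T\subset W$. The coefficients of $z$ thus have degree at least $3$, which leaves two cases.

\emph{Case 1: $z$ is a multiple of $x_W$, and $|W|$ is $3$ or $4$.} Since $x_W=\partial(x_{W\setminus\{i\}}e_i)$, it is enough to find $i\in W$ with $\nu(x_{W\setminus\{i\}})\geq1$. This is immediate if a product of two distinct variables of $W$ has order at least $1$. Otherwise $I$ contains no such product, and it contains the square of at most one variable of $W$. Choose $i\in W$ so that $x_j^2\notin I$ for all $j\in W\setminus\{i\}$.

Give $x_i$ weight $1/2$ and the other variables weight $1/3$. Every generator supported in $W$ has weight at least $1$, so
\[
\frac32\leq\nu(x_W)\leq\frac12+\frac{|W|-1}3\leq\frac32.
\]
By Lemma \ref{order}(c), a packing of $x_W$ of mass $3/2$ uses only generators of weight exactly $1$. These can only be $x_i^2$ and cubics not involving $x_i$. The mass on $x_i^2$ is at most $1/2$, so the cubics form a packing of $x_{W\setminus\{i\}}$ of mass at least $1$.

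\emph{Case 2: $|W|=4$ and $z$ has homological degree $1$.} Say $W=\{1,2,3,4\}$, and put
\[
z_{ij}=x_{W\setminus\{i\}}e_i-x_{W\setminus\{j\}}e_j=\partial\big(x_{W\setminus\{i,j\}}\,e_j\wedge e_i\big).
\]
The scalar coefficients of the cycle $z$ add up to zero. So $z$ is a linear combination of those $z_{ij}$ for which both $x_{W\setminus\{i\}}$ and $x_{W\setminus\{j\}}$ have order at least $3/2$. After relabeling, it is enough to treat $z=z_{34}$, where $x_1x_2x_3$ and $x_1x_2x_4$ have order $3/2$.

If $\nu(x_1x_2)\geq1$, the displayed formula finishes the proof. Otherwise $x_1x_2\notin I$, and $x_1^2$ and $x_2^2$ are not both in $I$. We may assume that $x_1^2\notin I$. By Lemma \ref{order}(c) with all weights $1/2$, a packing of $x_1x_2x_3$ of mass $3/2$ uses a quadric divisible by $x_1$. The only candidate is $x_1x_3$, so $x_1x_3\in I$. In the same way $x_1x_4\in I$. Hence
\[
z_{34}=z_{32}+z_{24}=\partial(x_1x_4\,e_2\wedge e_3+x_1x_3\,e_4\wedge e_2)
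\]
is the boundary of a chain of order at least $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the notation of Section \ref{section products}, the theorem reads as follows.

\begin{theorem*}
If $n\leq9$, then $I_\rho$ is Golod for every monomial ideal $I$ and every rational $\rho\geq3/2$. If $n\geq10$ and $I=P(2,2)$, then $I_\rho$ is not Golod for any rational $\rho$ with $1<\rho\leq3/2$.
\end{theorem*}

\begin{proof}
Let $n\leq9$ and $\rho\geq3/2$. By Proposition \ref{criterion}, we need a lift of order at least $1$ for each multigraded class $h\in H_{\geq1}(K^R)$ whose support $W$ has at most four elements. Proposition \ref{nonsquarefree} provides one unless the multidegree is squarefree. In that case, take any lift $c_0\in K_W$. The cycle $\partial c_0$ has order at least $\rho\geq3/2$, so Lemma \ref{four} gives $c\in K_W$ with $\partial c=\partial c_0$ and $\nu(c)\geq1$. Since $K_W$ is exact, $c-c_0$ is a boundary, and $c$ is a lift of $h$.

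For the second statement, apply Proposition \ref{construction} with $B_1=\{1\}$ and $B_2=\{2\}$. Its hypotheses are $1/2\geq\rho-1$ and $1<\rho$. The product on $H_{\geq1}(K^{S/I_\rho})$ is therefore non-zero, so $I_\rho$ is not Golod.
\end{proof}

\section{The Threshold in \texorpdfstring{$n$}{n} Variables}
\label{section threshold}

In this final section we prove Theorem \ref{threshold}. The lower bound comes from choosing the exponents in Proposition \ref{construction} from Sylvester's sequence. The upper bound holds because a squarefree monomial of bounded degree cannot have order just below $1$.

\subsection{Orders of Squarefree Monomials}

The next lemma is a version for packings of the sharp bound of Averkov, Kr\"umpelmann and Nill \cite{AKN} on barycentric coordinates in a lattice simplex with one interior lattice point. In characteristic zero, it can also be read as a statement about log canonical thresholds of monomial ideals, by Howald's formula \cite{How}. We claim no originality for it. The proof, included for completeness, combines Averkov's product-sum inequalities \cite{Ave} with Soundararajan's argument for Egyptian fractions \cite{Sou}.

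\begin{lemma}
\label{gap}
If $u$ is a squarefree monomial of degree at most $r$ and $\nu(u)<1$, then $\nu(u)\leq1-1/t_r$.
\end{lemma}

\begin{proof}
On the generators supported in $\supp(u)$, the packings of $u$ are cut out by non-negativity and at most $r$ further inequalities. So some packing of mass $\nu(u)$ uses $m\leq r$ generators. Number them so that $\lambda_1\geq\dots\geq\lambda_m>0$. We first show that
\begin{equation}
\label{product sum}
\lambda_1\cdots\lambda_j\leq1-(\lambda_1+\dots+\lambda_j)\qquad\text{for }1\leq j\leq m.
\end{equation}

For $\mathbf p\in\mathbb R^j$, write $Q=p_1+\dots+p_j$. The $j$ linear forms $p_i/\lambda_i-Q$ have determinant
\[
\frac{1-(\lambda_1+\dots+\lambda_j)}{\lambda_1\cdots\lambda_j}>0.
\]
If \eqref{product sum} fails, this determinant is less than $1$. Minkowski's theorem then gives a non-zero $\mathbf p\in\Z^j$ at which all the forms have absolute value less than $1$, that is,
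\[
(Q-1)\lambda_i<p_i<(Q+1)\lambda_i\qquad\text{for }1\leq i\leq j.
\]
Changing the sign of $\mathbf p$ if necessary, we may assume $Q\geq0$. If $Q=0$, then $|p_i|<1$ for all $i$, which is impossible. So $Q\geq1$ and every $p_i$ is positive. As $u$ is squarefree, each coordinate of $\sum_ip_i\mathbf g_i$ is an integer smaller than $Q+1$, and the coordinates outside $\supp(u)$ vanish. Hence $\mathbf p/Q$ is a packing of $u$ of mass $1$. This contradicts $\nu(u)<1$ and proves \eqref{product sum}.

We now show by induction on $j$ that $\lambda_1+\dots+\lambda_j\leq1/s_1+\dots+1/s_j=1-1/t_j$. The case $j=0$ is trivial, and the case $j=m$ implies the lemma. If $\lambda_1\cdots\lambda_j\geq1/t_j$, the claim follows from \eqref{product sum}. Otherwise $\prod_{i=1}^js_i\lambda_i<1$, and we let $\ell\leq j$ be the largest index with $\prod_{i=\ell}^js_i\lambda_i<1$. By maximality, $\prod_{i=\ell}^qs_i\lambda_i<1$ for all $\ell\leq q\leq j$. Since the $\lambda_i$ are positive and non-increasing, summation by parts gives $\sum_{i=\ell}^j\lambda_i\log(s_i\lambda_i)\leq0$. The inequality $y-1\geq\log y$, with $y=1/(s_i\lambda_i)$, then yields
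\[
\sum_{i=\ell}^j\Big(\frac1{s_i}-\lambda_i\Big)\geq-\sum_{i=\ell}^j\lambda_i\log(s_i\lambda_i)\geq0.
\]
Adding the inductive hypothesis for $\ell-1$ proves the claim for $j$.
\end{proof}

\subsection{Proof of Theorem \ref{threshold}}

We prove the two bounds separately.

\begin{proposition}
\label{upper}
Let $n\geq4$ and $m=\lfloor n/2\rfloor$. Then $I_\rho$ is Golod for every monomial ideal $I\subset S$ and every rational $\rho>2-1/t_{m-1}$.
\end{proposition}

\begin{proof}
Since $t_{m-1}\geq2$, we have $\rho>3/2$. Let $h\in H_{\geq1}(K^{S/I_\rho})$ be a multigraded class whose support has at most $m$ elements. If its multidegree is not squarefree, then it has a lift of order at least $1$ by Proposition \ref{nonsquarefree}. If its multidegree is squarefree, take the lift given by Lemma \ref{lift}. The monomials in its coefficients are squarefree of degree at most $m-1$, and they have order at least $\rho-1>1-1/t_{m-1}$. By Lemma \ref{gap}, they have order at least $1$. Proposition \ref{criterion} now applies.
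\end{proof}

\begin{proposition}
\label{lower}
Let $r\geq1$, $n\geq10r$, and $I=P(s_1,\dots,s_r,s_1,\dots,s_r)$. Then $I_\rho$ is not Golod for $\rho=2-1/t_r$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{construction} with $B_1=\{1,\dots,r\}$ and $B_2=\{r+1,\dots,2r\}$. The sum of the reciprocals over each part is $1-1/t_r=\rho-1$, and the total is $2-2/t_r<\rho$. So the product on $H_{\geq1}(K^{S/I_\rho})$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The upper bound is Proposition \ref{upper}, and the lower bound is Proposition \ref{lower} with $r=\lfloor n/10\rfloor$. From $t_{r+1}=t_r(t_r+1)$ we get $t_{r+1}\geq t_r^2$ and $t_{r+1}+1\leq(t_r+1)^2$. Hence $2^{2^{r-1}}\leq t_r<2^{2^r}$ for $r\geq1$, which gives the last assertion.
\end{proof}

{\bf Remark.} We have not determined whether $\frac1n\log_2\log_2\frac1{2-\rho_n}$ converges. Theorem \ref{threshold} places all of its limit points between $1/10$ and $1/2$.

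\begin{thebibliography}{DDL+21}

\bibitem[AKN15]{AKN} G. Averkov, J. Kr\"umpelmann, and B. Nill, \emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. \textbf{274} (2015), 118--166.

\bibitem[Ave12]{Ave} G. Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. \textbf{26} (2012), 515--526.

\bibitem[Avr98]{Avr} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math., vol. 166, Birkh\"auser, Basel, 1998, pp. 1--118.

\bibitem[BCD26]{BCD} B. Briggs, T. Chau, and A. De Stefani, \emph{Golod ideals in combinatorial commutative algebra}, arXiv:2605.19973 (2026).

\bibitem[DD22]{DD} H. Dao and A. De Stefani, \emph{On monomial Golod ideals}, Acta Math. Vietnam. \textbf{47} (2022), 359--367.

\bibitem[DDL+21]{DDL} P. Dongre, B. Drabkin, J. Lim, E. Partida, E. Roy, D. Ruff, A. Seceleanu, and T. Tang, \emph{Computing real powers of monomial ideals}, arXiv:2101.10462 (2021).

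\bibitem[DS16]{DS} A. De Stefani, \emph{Products of ideals may not be Golod}, J. Pure Appl. Algebra \textbf{220} (2016), 2289--2306. Numbering as in arXiv:1506.09129.

\bibitem[HH13]{HH} J. Herzog and C. Huneke, \emph{Ordinary and symbolic powers are Golod}, Adv. Math. \textbf{246} (2013), 89--99.

\bibitem[HM18]{HM} J. Herzog and R. Ahangari Maleki, \emph{Koszul cycles and Golod rings}, Manuscripta Math. \textbf{157} (2018), 483--495.

\bibitem[How01]{How} J. A. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[HS06]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol. 336, Cambridge University Press, 2006.

\bibitem[Kat17]{Kat} L. Katth\"an, \emph{A non-Golod ring with a trivial product on its Koszul homology}, J. Algebra \textbf{479} (2017), 244--262.

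\bibitem[LV26]{LV} D. Limbu and A. Vraciu, \emph{Golod thresholds of ideals and products of ideals in dimension 3}, arXiv:2611.14876 (2026).

\bibitem[Sou05]{Sou} K. Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247 (2005).

\bibitem[Zor24]{Zor} J. Zoromski, \emph{Monomial cycles in Koszul homology}, arXiv preprint (2024).

\end{thebibliography}

\end{document}
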